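\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{concluding}{Concluding Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\title{Area growth, Liouville's theorem, and branched circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubejko proved that a finite valence circle packing for a recurrent, bounded degree triangulation of an open disc is determined, up to similarities of $\C$, by its branch set. We give a short proof that needs no bound on the ratio of corresponding radii. It rests on one inequality, which bounds the energy of this ratio by an area in the second packing.

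The same inequality gives Dubejko's circle packing version of Liouville's theorem in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Rigidity of infinite circle packings has been studied since Rodin and Sullivan \cite{RS} used it to approximate the Riemann mapping. For univalent packings that fill the plane it was proved in full generality by Schramm \cite{Sc} (see also \cite{HSc1}), by topological arguments that rely on the discs having disjoint interiors. Dubejko introduced branched packings that cover the plane as polynomials do \cite{D2}, and he showed in \cite[Theorem~4.2]{D1} that, in bounded degree, they too are rigid. We give a simpler proof of that result, which is stated below as Theorem~\ref{main}.

The proof in \cite{D1} has two halves. In the first, the ratio of corresponding radii of two packings is shown to be bounded. This uses the structure theory of \cite{D2}, the existence of finite branched packings of the disc, discrete Schwarz and distortion lemmas, and discrete uniformization. In the second, a bounded ratio is shown to be constant. This uses Perron's method, differentiable families of solutions of boundary value problems, and a limiting random walk. He's theorem on disk patterns \cite{H} is proved in the same two stages.

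We carry out neither stage. The model for our argument is the fact that an entire function $g$ is affine if the area of $g(\{|z|<R\})$, counted with multiplicity, is $O(R^2)$. Theorem~\ref{area} is the same statement for circle packings. To prove it we add the incircles of the faces to the packing, so that the carrier is cut into right-angled kites. Concavity of the arctangent makes the ratio of radii subharmonic, and after one summation by parts the error term is controlled by the areas of the kites of the second packing. Given two packings of finite valence, one of them grows no faster than the other along some sequence of scales, and then the area hypothesis holds. Apart from elementary geometry, the proof of Theorem~\ref{main} uses only the existence of a univalent packing filling $\C$, which is part of its conclusion, and textbook facts about plane mappings. All of these are used in \cite{D1} as well. No result of \cite{D1} or \cite{D2} is assumed.

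Several ingredients are due to others. The kites belong to the standard theory of orthogonal circle patterns (\cite{BrS}, \cite{BoS}). The subharmonicity in Lemma~\ref{energy}(i) appears, for square grid patterns, in B\"ucking \cite[Proposition~4.6]{Bu}, where it is applied to a ratio that is shown separately to be bounded. Related potential theory on the tangency graph is developed in \cite{D3}. The cut-off method is that of Yau \cite{Y} and Karp \cite{Ka}; see \cite{HK} for graphs. The ring lemma for finite valence (Lemma~\ref{ring}) is a result of \cite{D2}, and we include a short proof; for ring lemmas obtained by passing to a limit of scales, see \cite{H} and \cite{HZ}. The use of quasiconformal distortion in Section~4 follows \cite{D1}. What appears to be new is the identification of the cut-off error with an area, and the resulting proof of rigidity with no pointwise estimate of the ratio.

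\section{Basic Facts}

This section fixes notation, describes the kites, and states the results we quote.

Throughout, $\K$ is an oriented simplicial triangulation of a domain in $\C$, so it is infinite and has no boundary. We write $\K^{(0)}$, $\K^{(1)}$, $\K^{(2)}$ for its vertices, its 1-skeleton and its faces, and $D(R)=\{|z|<R\}$. A \emph{label} is a function $\rho:\K^{(0)}\to(0,\infty)$. It assigns to each face $\langle u,v,w\rangle$ the euclidean triangle with sides $\rho(u)+\rho(v)$, $\rho(v)+\rho(w)$, $\rho(w)+\rho(u)$. The sum of the angles of these triangles at a vertex $v$ is denoted by $\Theta_\rho(v)$.

A \emph{circle packing} $\cP$ for $\K$ assigns a circle in $\C$ to each vertex, so that every positively oriented face gives a positively oriented triple of mutually externally tangent circles. The radii form a label $r_\cP$, with angle sums $\Theta_\cP(v)=2\pi(n_v+1)$ for integers $n_v\ge0$. The \emph{branch set} of $\cP$ is $\{(v,n_v):n_v>0\}$. Thus two packings have the same branch set exactly when they have the same angle sums. Let $S_\cP:\K\to\C$ send each vertex to the center of its circle and be affine on faces. Its image is the \emph{carrier} of $\cP$, and the \emph{valence} of $\cP$ is $\sup_z\#S_\cP^{-1}(z)$. A packing is \emph{univalent} if its circles have disjoint interiors. The \emph{cp-map} from a univalent packing $\cO$ to $\cP$ is $S_\cP\circ S_\cO^{-1}$.

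Let $G$ be the connected graph whose \emph{nodes} are the vertices and the faces of $\K$, each face being joined to its three vertices. We extend a label to all nodes by letting $\rho(\triangle)$ be the inradius of the triangle of $\triangle=\langle u,v,w\rangle$. By Heron's formula,
\begin{equation}\label{heron}
\rho(\triangle)^2=\frac{\rho(u)\rho(v)\rho(w)}{\rho(u)+\rho(v)+\rho(w)}.
\end{equation}
The incircle touches the two sides at $v$ at distance $\rho(v)$ from $v$. Its radii to the three points of contact cut the triangle into three kites, one for each edge of $G$ at $\triangle$. The kite of an edge $xy$ consists of two right triangles with legs $\rho(x)$ and $\rho(y)$. So it has
\begin{equation}\label{kite}
\text{area }\rho(x)\rho(y),\qquad
\text{diagonal }\sqrt{\rho(x)^2+\rho(y)^2},\qquad
\text{angle }2\arctan\frac{\rho(y)}{\rho(x)}\text{ at }x .
\end{equation}
If we put $\Theta_\rho(\triangle)=2\pi$ for faces, then at every node $x$
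\begin{equation}\label{sum}
\Theta_\rho(x)=2\sum_{y\sim x}\arctan\frac{\rho(y)}{\rho(x)} .
\end{equation}
In a packing $\cP$, every node $x$ now has an open disc $D_\cP(x)$, with center $z_\cP(x)$ and radius $r_\cP(x)$. The diagonal in \eqref{kite} is the segment from $z_\cP(x)$ to $z_\cP(y)$.

\begin{fact}\label{mult}
If $\cP$ has valence at most $M$, then each point of $\C$ lies in at most $M$ of the discs $D_\cP(v)$, $v\in\K^{(0)}$, and in at most $M$ of the discs $D_\cP(\triangle)$, $\triangle\in\K^{(2)}$.
\end{fact}

Indeed, each kite at $v$ contains the sector of $D_\cP(v)$ that it spans, and these sectors cover the disc. The three discs at the vertices of a face are disjoint. So the discs $D_\cP(v)$ are the images under $S_\cP$ of disjoint subsets of $\K$. The discs $D_\cP(\triangle)$ lie inside their own triangles, so the same holds for them.

We will quote the following two theorems. The first is from \cite{HSc2} (see also \cite{Mc}). For the second, see \cite[\S5.5]{AIM} and \cite[Chapter~I, Theorem~2.4]{L}.

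\begin{theorem}\label{HS}
Let $\K$ triangulate an open disc. If the simple random walk on $\K^{(1)}$ is recurrent, then there is a univalent packing $\cO$ for $\K$ such that $S_\cO$ is a homeomorphism onto $\C$. Conversely, if $\K$ has bounded degree and has a univalent packing with carrier $\C$, then $\K^{(1)}$ is recurrent.
\end{theorem}

\begin{theorem}\label{qc}
Let $f:\C\to\C$ be non-constant and locally Lipschitz, with $|f_{\bar z}|\le k|f_z|$ almost everywhere for some $k<1$. Then $f=\psi\circ h$, where $\psi$ is entire and $h$ is a quasiconformal homeomorphism of $\C$ with $h(0)=0$. There is a constant $\lambda$ such that $\max_{|z|=t}|h|\le\lambda\min_{|z|=t}|h|$ for all $t>0$.
\end{theorem}

\section{Ratios of labels}

The main result of this section is a Liouville theorem whose hypothesis concerns area. It makes no assumption on degree, valence or recurrence.

\begin{theorem}\label{area}
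Let $\cP$ and $\cQ$ be circle packings for $\K$ with $\Theta_\cQ\ge\Theta_\cP$. Let $E_R$ be the set of edges of $G$ that have an end $x$ with $z_\cP(x)\in D(R)$. Suppose there is a constant $C$ such that, for arbitrarily large $R$, the set $E_R$ is finite and its kites in $\cQ$ have total area
\[
\sum_{xy\in E_R}r_\cQ(x)\,r_\cQ(y)\le CR^2 .
\]
Then $\cQ$ is the image of $\cP$ under a similarity $z\mapsto az+b$.
\end{theorem}

We also obtain the other principal result of \cite{D1}, which is Theorem~3.1 there. It is not needed in Section~4.

\begin{theorem}\label{liouville}
Let $\K^{(1)}$ be recurrent, and let $\rho$ and $\tilde\rho$ be labels with $\Theta_{\tilde\rho}\ge\Theta_\rho$. If $\tilde\rho/\rho$ is bounded on $\K^{(0)}$, then it is constant.
\end{theorem}

Both theorems follow from the next lemma. Sums over $xy$ run over the edges of $G$, each counted once.

\begin{lemma}\label{energy}
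Let $\rho$ and $\tilde\rho$ be labels with $\Theta_{\tilde\rho}\ge\Theta_\rho$. On the nodes and the edges of $G$ put
\[
A(x)=\frac{\tilde\rho(x)}{\rho(x)},\qquad
c(x,y)=\frac{\rho(x)\rho(y)}{\rho(x)^2+\rho(y)^2}.
\]
\begin{enumerate}
\item[(i)] At every node $x$ we have $\sum_{y\sim x}c(x,y)\bigl(A(y)-A(x)\bigr)\ge0$.
\item[(ii)] For every finitely supported real function $\varphi$ on the nodes,
\[
\sum_{xy}c(x,y)\bigl(\varphi(x)A(x)-\varphi(y)A(y)\bigr)^2\le
\cE(\varphi):=\sum_{xy}\tilde\rho(x)\tilde\rho(y)\,
\frac{(\varphi(x)-\varphi(y))^2}{\rho(x)^2+\rho(y)^2}.
\]
\end{enumerate}
In particular, $A$ is constant if there are finitely supported $\varphi_n$ with $\varphi_n\to1$ pointwise and $\cE(\varphi_n)\to0$.
\end{lemma}

\begin{proof}
The arctangent is concave on $(0,\infty)$, so for $s,t>0$
\[
\arctan(st)-\arctan t\le\frac{t}{1+t^2}\,(s-1).
\]
Take $t=\rho(y)/\rho(x)$ and $s=A(y)/A(x)$, and sum over $y\sim x$. By \eqref{sum},
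\[
0\le\tfrac12\bigl(\Theta_{\tilde\rho}(x)-\Theta_\rho(x)\bigr)
\le\sum_{y\sim x}c(x,y)\Bigl(\frac{A(y)}{A(x)}-1\Bigr),
\]
which is (i). Now multiply (i) by $\varphi(x)^2A(x)$ and sum over $x$. Since $c$ is symmetric,
\[
\sum_{xy}c(x,y)\bigl(A(x)-A(y)\bigr)\bigl(\varphi(x)^2A(x)-\varphi(y)^2A(y)\bigr)\le0 .
\]
This becomes (ii) by the identities
\begin{gather*}
(a-b)(p^2a-q^2b)=(pa-qb)^2-ab(p-q)^2,\\
c(x,y)A(x)A(y)=\frac{\tilde\rho(x)\tilde\rho(y)}{\rho(x)^2+\rho(y)^2}.
\end{gather*}
For the last claim, keep a single edge on the left of (ii) and let $n\to\infty$. This gives $A(x)=A(y)$ on every edge, and $G$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
Apply the lemma to $\rho=r_\cP$ and $\tilde\rho=r_\cQ$. For $R$ as in the hypothesis put
\[
\varphi_R(x)=\min\bigl\{1,\ \max\{0,\ 2-2|z_\cP(x)|/R\}\bigr\}.
\]
This function is finitely supported, and $\varphi_R(x)=\varphi_R(y)$ on every edge outside $E_R$. On the edges of $E_R$, \eqref{kite} gives
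\[
\bigl(\varphi_R(x)-\varphi_R(y)\bigr)^2\le\frac4{R^2}\,|z_\cP(x)-z_\cP(y)|^2
=\frac4{R^2}\bigl(r_\cP(x)^2+r_\cP(y)^2\bigr).
\]
Hence $\cE(\varphi_R)\le4C$.

Choose such radii $R_1<R_2<\cdots$, tending to infinity so fast that $\varphi_{R_{j+1}}=1$ at both ends of every edge of $E_{R_j}$. Then on any given edge at most one of the functions $\varphi_{R_j}$ is non-constant. The averages $\frac1n(\varphi_{R_1}+\dots+\varphi_{R_n})$ therefore have $\cE\le4C/n$, and they tend to $1$ pointwise. So $r_\cQ/r_\cP$ is constant. It follows that each triangle of $\cP$ is carried to the corresponding triangle of $\cQ$ by a map $z\mapsto az+b$. The maps of two adjacent faces agree on the common side, so all of them coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Let $A\le B$ on the vertices. By (i), $A\le B$ on the faces too. Recurrence is equivalent to the existence of finitely supported functions $\varphi_n\to1$ on $\K^{(0)}$ for which the sum $\delta_n$ of $(\varphi_n(v)-\varphi_n(w))^2$ over the edges of $\K$ tends to $0$ (see \cite[Theorem~2.12]{W}). Give each face the value of $\varphi_n$ at one fixed vertex of that face. Since $c\le\frac12$ and each edge of $\K$ lies in two faces, $\cE(\varphi_n)\le B^2\delta_n\to0$.
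\end{proof}

\section{Rigidity of branched packings}

We recall a notion from \cite{D2} and then state the main theorem.

\begin{definition}
A \emph{discrete complex polynomial} is a cp-map whose domain packing is univalent with carrier $\C$, and which has the form $\psi\circ h$ for a polynomial $\psi$ and a homeomorphism $h$ of $\C$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.2]{D1}}]\label{main}
Let $\K$ triangulate an open disc, and suppose that $\K$ has bounded degree and that $\K^{(1)}$ is recurrent. Then every circle packing for $\K$ of finite valence is the range packing of a discrete complex polynomial. Any two such packings with the same branch set differ by a similarity $z\mapsto az+b$.
\end{theorem}

Such similarities preserve valence and branch set. So the packings of finite valence with a given branch set, if there are any, form exactly one similarity class.

The proof needs the ring lemma for packings of finite valence. If it failed, a few tiny circles would be enclosed by a short chain of huge ones. We rule this out by adding up angles modulo $\pi$.

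\begin{lemma}\label{ring}
Let $\K$ have degree at most $d$, and let $\cP$ be a packing for $\K$ of valence at most $M$. Then $r_\cP(v)\le\kappa\,r_\cP(w)$ for all adjacent vertices $v$ and $w$, where $\kappa$ depends only on $M$ and $d$.
\end{lemma}

\begin{proof}
We omit the subscript $\cP$. Put $N=9Md$, $\epsilon=1/(4N^2)$ and $n=d^{N+1}$, and suppose that $r(w)\le\epsilon^{n+1}r(v)$. The set $X$ of vertices within combinatorial distance $N$ of $w$ has at most $n$ elements. So one of the intervals $\bigl(\epsilon^{j+1}r(v),\epsilon^jr(v)\bigr)$, $0\le j\le n$, contains no radius $r(u)$ with $u\in X$. Rescale so that this interval is $(\epsilon,1)$. Call a vertex \emph{large} if its radius is at least $1$, and \emph{small} otherwise. Then $v$ is large, $w$ is small, and every small vertex in $X$ has radius at most $\epsilon$.

We follow the border between small and large vertices. Start with $(w_0,v_0)=(w,v)$. Given an edge $w_iv_i$ with $w_i$ small and $v_i$ large, let $\triangle_i=\langle w_i,v_i,u_i\rangle$ be the positively oriented face on it, and put
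\[
(w_{i+1},v_{i+1})=
\begin{cases}
(w_i,u_i)&\text{if $u_i$ is large},\\
(u_i,v_i)&\text{if $u_i$ is small}.
\end{cases}
\]
Consecutive $w_i$ are equal or adjacent. So for $i\le N$ we have $w_i\in X$ and $r(w_i)\le\epsilon$, and the circle of $v_i$ passes within $(2N+1)\epsilon\le1$ of $z(w)$. Hence $D_\cP(v_i)$ contains an open unit disc that lies within distance $3$ of $z(w)$. Comparing areas and using Fact~\ref{mult}, we see that at most $9M$ of the vertices $v_0,\dots,v_N$ are distinct. Thus at most $9Md=N$ of the $N+1$ edges are distinct, and $(w_j,v_j)=(w_k,v_k)$ for some $0\le j<k\le N$.

Let $\ell_i$ be the line through $z(w_i)$ and $z(v_i)$, and let $\beta_i>0$ be the sum of the angles of $\triangle_i$ at its one or two large vertices. If $u_i$ is large, then $\ell_{i+1}$ is obtained by turning $\ell_i$ about $z(w_i)$ through the angle $\pi-\beta_i$. If $u_i$ is small, it is obtained by turning $\ell_i$ about $z(v_i)$ through $-\beta_i$. Since $\ell_k=\ell_j$,
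\[
\beta_j+\dots+\beta_{k-1}\equiv0\pmod\pi .
\]
On the other hand, let $y$ be a large vertex of $\triangle_i$, where $i<N$. By \eqref{heron}, $r(\triangle_i)^2\le r(w_i)\,r(y)$. So by \eqref{kite} the angle at $y$ is at most $2r(\triangle_i)/r(y)\le2\sqrt\epsilon=1/N$. This gives $0<\beta_j+\dots+\beta_{k-1}\le2<\pi$, a contradiction. We may therefore take $\kappa=\epsilon^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cO$ from Theorem~\ref{HS}; it has valence $1$. Let $\cP$ have finite valence, and let $f_\cP:\C\to\C$ be the cp-map from $\cO$ to $\cP$. By Lemma~\ref{ring}, the triangles of $\cO$ and of $\cP$ belong, up to similarity, to a compact family of non-degenerate triangles. So the affine pieces of $f_\cP$, which preserve orientation, have uniformly bounded dilatation. Theorem~\ref{qc} gives $f_\cP=\psi\circ h$. The entire function $\psi$ has finite valence, so by Picard's theorem it is a polynomial, of degree $l\ge1$ say. This proves the first assertion.

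Let $L(t)=\max_{|z|=t}|h|$. Then $L(t)\to\infty$ and
\[
D\bigl(L(t)/\lambda\bigr)\subset h\bigl(D(t)\bigr)\subset D\bigl(L(t)\bigr).
\]
Also $|\psi(\zeta)|/|\zeta|^l$ has a positive limit at infinity. So if $\sigma_\cP(t)$ is a suitable constant multiple of $L(t)^l$, there is a constant $B$ such that for all large $t$
\begin{equation}\label{round}
|f_\cP|\ge\sigma_\cP(t)\ \text{ outside }D(t),\qquad
|f_\cP|\le B\,\sigma_\cP(t)\ \text{ on }D(t).
\end{equation}

Now let $\cP$ and $\cQ$ have valence at most $M$ and the same branch set, so that $\Theta_\cP=\Theta_\cQ$. Choose $B$ so that \eqref{round} holds for both. After interchanging the two packings if necessary, we have
\begin{equation}\label{slower}
\sigma_\cQ(t)\le\sigma_\cP(t)\qquad\text{for arbitrarily large }t .
\end{equation}
We check the hypothesis of Theorem~\ref{area}.

By Lemma~\ref{ring} there is a constant $\gamma$ such that each triangle $S_\cP(\triangle)$ has diameter at most $\gamma\,r_\cP(x)$, where $x$ is $\triangle$ or any of its vertices. By Fact~\ref{mult}, all but finitely many of the discs $D_\cP(x)$ omit the origin, and for these $r_\cP(x)\le|z_\cP(x)|$. So for large $R$, every node $x$ with $z_\cP(x)\in D(R)$ has $r_\cP(x)\le R$. Consequently, every face $\triangle$ that contains a kite of $E_R$ satisfies
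\[
S_\cP(\triangle)\subset D\bigl((1+\gamma)R\bigr).
\]
Take a large $t$ as in \eqref{slower}, and put $R=\sigma_\cP(t)/(1+\gamma)$. By \eqref{round} for $\cP$, these faces satisfy $S_\cO(\triangle)\subset D(t)$. In particular there are finitely many of them, so $E_R$ is finite. By \eqref{round} for $\cQ$ and \eqref{slower}, their triangles in $\cQ$ lie in the closed disc of radius $B(1+\gamma)R$ about $0$. They cover it at most $M$ times, so
\[
\sum_{xy\in E_R}r_\cQ(x)\,r_\cQ(y)\le M\pi B^2(1+\gamma)^2R^2 .
\]
Since $R\to\infty$ with $t$, Theorem~\ref{area} shows that $\cP$ and $\cQ$ differ by a similarity.
\end{proof}

The range packing of a discrete complex polynomial has finite valence. So the converse part of Theorem~\ref{HS} gives the following form of the result (cf.\ \cite[Corollary~4.3]{D1}).

\begin{corollary}
Let $\K$ be a bounded degree triangulation of an open disc that has a univalent packing with carrier $\C$. Then the packings for $\K$ of finite valence are exactly the range packings of discrete complex polynomials, and each is determined up to similarity by its branch set.
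\end{corollary}

\begin{concluding}
(1) The branch set is assumed to be finite in \cite{D1}. We did not use this. It follows from the first assertion of Theorem~\ref{main}, because each branch point gives a critical point of $\psi$.

(2) In Theorem~\ref{main}, recurrence serves only to produce $\cO$, and bounded degree enters only through Lemma~\ref{ring}. The two questions about unbounded degree that close \cite{D1} are not answered here. For the uniqueness they ask about, it would suffice to verify the area bound of Theorem~\ref{area} for one ordering of the two packings.
\end{concluding}

\end{document}
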